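\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{mresult}[thm]{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\tD}{\widetilde{D}}

\title{Counting Curves with Many Multiple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study plane curves of degree $d$ and geometric genus $g$ with assigned multiplicities at any number of general points, a given number of cusps, and given orders of tangency to a fixed curve. Suppose that $d$ exceeds a polynomial in the genus, the largest multiplicity, the number of cusps and the total order of tangency. We prove that the family is then nonempty exactly when its expected dimension is nonnegative, that every component is generically smooth of this dimension, and that the other singularities of a general member are nodes. In particular, in this range the invariants of G\"ottsche and Pandharipande count rational curves, each with multiplicity one, including in the rigid case that they left open. The proof differentiates an obstruction with respect to the assigned points and then makes two branches collide.
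\end{abstract}

\section{Introduction}

How many plane curves of degree $d$ and genus $g$ have prescribed singularities and prescribed tangencies to a given curve, and pass through the right number of general points? For instance, one cubic is singular at a given point and passes through $6$ further points, and $96$ rational quartics are singular at a given point and pass through $9$ further points. Caporaso and Harris \cite{CH} treat nodes and tangencies to a line. Biswas, Choudhury, Mukherjee and Paul \cite{BCMP} treat one node or one cusp, together with tangencies, by letting intersection points collide. G\"ottsche and Pandharipande \cite{GP} give a recursion for rational curves with multiplicities $m_1,\dots,m_n$ at general points $p_1,\dots,p_n$.

Before a number can be read as an answer, one must know that the conditions are independent. The curves of degree $d$ and genus $g$ with multiplicities $m_i$ at the $p_i$ should depend on
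\[ 3d+g-1-(m_1+\dots+m_n) \]
parameters. The classical proof of such a statement uses the positivity of the normal bundle. It stops working when $\sum m_i$ approaches $3d$, and this is always the situation when the curves are expected to be finite in number. Even for $g=0$, if $\sum m_i=3d-1$ and all $m_i\geq3$, it is shown in \cite{GP} only that the recursion counts the curves with some positive multiplicities.

We prove the independence of the conditions when $d$ is large. Our bound on $d$ does not involve the number $n$ of multiple points.

The idea is the following. An obstruction that is present for general $p_i$ gives a relation among the branches of the curve at each $p_i$. We differentiate the relation at $p_i$ with respect to another point $p_j$. The resulting identity involves a function with poles at the branches through $p_j$. If one branch through $p_i$ could be moved onto one of these poles, the identity would fail. In the actual family such a collision need not occur. However, the family has at least $2n$ parameters, and this is enough to produce the collision by a specialization of fields.

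\section{Main results}\label{main}

We work over $\CC$. Let $Y$ be the blow-up of $\PP^2$ at $s\geq0$ points in \emph{arbitrary} position, possibly infinitely near. Let $H$ be the class of a line, and let $F_1,\dots,F_s$ be the total transforms of the exceptional curves. Fix a smooth curve $\sL\subset Y$. It may be disconnected, and it may be empty if no tangency is imposed. Let $X$ be the blow-up of $Y$ at $n$ \emph{general} points $p_i$, with exceptional curves $E_i$. Consider a class
\[ \beta=dH-\sum_{j=1}^s a_jF_j-\sum_{i=1}^n m_iE_i,\qquad a_j\geq0,\quad 1\leq m_i\leq m, \]
where $m$ is a positive integer. Fix integers $g,\kappa\geq0$ and $k_1,\dots,k_\ell\geq1$, with $\ell\geq0$. Put
\[ a:=\sum a_j,\qquad k:=\sum k_l,\qquad B:=m+g+k+\kappa. \]

Let $\sV$ be the moduli scheme of the following objects: a smooth connected projective curve $C$ of genus $g$, with distinct points $z_1,\dots,z_\ell,w_1,\dots,w_\kappa$, and a map $f\colon C\to X$ of class $\beta$, such that
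\begin{itemize}\itemsep=0pt
\item $f$ is birational onto its image, which is not contained in $\sL$,
\item $f^*\sL\geq\sum(k_l+1)z_l$,
\item $df$ vanishes at $w_1,\dots,w_\kappa$.
\end{itemize}
Its expected dimension is
\[ e:=-K_X\cdot\beta+g-1-k-\kappa=3d+g-1-a-\sum m_i-k-\kappa. \]

\begin{defn}
A member of $\sV$ is \emph{regular} if the following hold.
\begin{itemize}\itemsep=0pt
\item The singularities of $f(C)$ are $\kappa$ ordinary cusps and some nodes.
\item The curve $f(C)$ is smooth along $\sL$ and the $E_i$. It meets $\sL$ with multiplicity exactly $k_l+1$ at $f(z_l)$, and is otherwise transverse to $\sL$ and to the $E_i$.
\item The scheme $\sV$ is smooth of dimension $e$ at this member.
\end{itemize}
\end{defn}

There is an absolute constant $c$ for which the following three statements hold.

\begin{mresult}\label{mr1}
Let $Y=\PP^2$ and $d\geq c\,m^3B^4$. Then $\sV$ is nonempty if and only if $e\geq0$, and the regular members are dense in $\sV$.
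\end{mresult}

In particular, an irreducible curve of genus $g$ and degree $d\geq c\,m^3(m+g)^4$, with multiplicities $m_i\leq m$ at general points, exists if and only if $\sum m_i\leq3d+g-1$.

The second result allows further conditions in special position, such as assigned singular points or tangencies at assigned points.

\begin{mresult}\label{mr2}
For any $Y$, the regular members are dense in $\sV$, provided $d\geq a+c\,m^3B^4$. In particular, $\sV$ is then empty if $e<0$.
\end{mresult}

Let $N_{d,\alpha}$ denote the genus zero Gromov--Witten invariant of the blown-up plane, in degree $d$ and with multiplicities $\alpha$, that is computed in \cite{GP}.

\begin{mresult}\label{mr3}
Let $\alpha=(a_1,\dots,a_s,m_1,\dots,m_n)$ with $|\alpha|\leq3d-1$, and suppose that $d\geq a+c\,m^7$. Then $N_{d,\alpha}$ is the number of irreducible rational curves of degree $d$ that have multiplicities $\alpha$ at general points and pass through $3d-1-|\alpha|$ further general points. Each curve is counted once. Its assigned points are ordinary, and its other singularities are nodes.
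\end{mresult}

We do not compute $c$. We also do not settle the general problem: multiplicities or genus comparable to $d$ are outside the range of these results, except as allowed by the term $a$.

\section{Comparison with other methods}

For a regular member, the line bundle that governs the deformations has degree $e+g-1$. When $e$ is large compared with $g$, this bundle has no $H^1$, and the arguments of Arbarello and Cornalba \cite{AC} and of Caporaso and Harris \cite{CH} apply; see also \cite{Va}. We use their local arguments in Section~\ref{counting}. Our contribution is a substitute for the vanishing of $H^1$ when $e$ is small or negative.

The idea of moving one assigned point goes back to Xu \cite{Xu}; see also de Fernex \cite{dF}. It produces a section of the normal bundle with at most $m$ poles, and hence the inequality $\sum m_i\leq3d+2g-2+m$. In genus zero, G\"ottsche and Pandharipande prove that the dimension is always the expected one. They prove that the curves are immersed and count once if $|\alpha|<3d-1$, or if some multiplicity is $1$ or $2$ \cite[Theorem~4.1]{GP}. They credit their main immersion result to Koll\'ar. In our notation, moving one point gives the relation \eqref{residue}. This relation is impossible for one branch or for two transverse branches, but it can hold for three. This is why we differentiate it.

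Much more is known in large genus. For the maximal genus the problem is linear. Its asymptotic solution for bounded multiplicities is the theorem of Alexander and Hirschowitz \cite{AH}, completed by Mignon \cite{Mi}. Main Result~\ref{mr1} is an analogue of it in fixed genus. Greuel, Lossen and Shustin \cite{GLS} settle the existence of nodal curves for at most nine points. For any number of points, they prove smoothness under an upper bound on the number of nodes. Nagata's inequality, recently proved in \cite{Na}, bounds $\sum m_i$ by $d\sqrt n$ and does not involve the genus.

The collisions in \cite{BCMP} take place inside the family of curves and compute a homology class. Ours take place outside the family and prove transversality.

\section{A few remarks on deformation theory}\label{deform}

Let $\mathsf U$ be the space of $n$ distinct points of $Y\setminus\sL$ lying in an open set that is identified with an open subset of the affine plane. As the points vary, the schemes $\sV$ form a family $\mathcal V\to\mathsf U$. The standard estimate for spaces of maps \cite[Section~II.1]{Ko} shows that every component of $\mathcal V$ has dimension at least $2n+e$. The same holds if nodal domains are allowed.

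Given $f$, let $R$ be the divisor of zeros of $df$, and put
\[ \cF:=f^*T_X,\qquad N:=\cF/T_C(R),\qquad G_i:=f^*E_i. \]
Then $N$ is a line bundle, and
\begin{equation}\label{degN}
\deg N=-K_X\cdot\beta+2g-2-\deg R,\qquad \chi(N)=e+k+\kappa-\deg R.
\end{equation}

\begin{lmm}\label{tangent}
Suppose that $f$ has ordinary cusps at the $w_\nu$, is an immersion elsewhere, and has contact exactly $k_l+1$ with $\sL$ at $z_l$. Then the Zariski tangent space of $\sV$ embeds in $H^0\bigl(N(-\sum k_lz_l)\bigr)$.
\end{lmm}

\begin{proof}
A first-order deformation gives a section of $N$. Near $z_l$, the equation of $\sL$ pulls back to a unit times $(t-\epsilon b)^{k_l+1}$, so the section vanishes to order $k_l$. Suppose that the section is zero. Near a cusp write $f'=t\varphi$, with $\varphi(0)$ and $\varphi'(0)$ independent. Up to reparametrization, the deformation is $f+\epsilon b\varphi$. Its derivative vanishes at $t=\epsilon b'$ only if $b=b'=0$. Hence the map is not deformed. The $w_\nu$ do not move, and neither do the $z_l$, because the contact orders are exact.
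\end{proof}

From now until Section~\ref{existence}, fix an irreducible component of $\mathcal V$ that dominates $\mathsf U$, with its reduced structure. Let $\KK$ be the algebraic closure of its function field. We obtain a member $f\colon C\to X$ defined over $\KK$. To prove Main Result~\ref{mr2}, it suffices to show that this member is regular.

Write $p_i=(x_i,y_i)$. Complete the $x_i,y_i$ to a transcendence basis of $\KK$ over $\CC$. This defines derivations $\partial/\partial x_i$ and $\partial/\partial y_i$ of $\KK$. For a $\CC$-derivation $D$ of $\KK$, put $Dp_i:=(Dx_i,Dy_i)$. We call $D$ \emph{vertical} if $Dp_i=0$ for all $i$. The vertical derivations form a $\KK$-vector space of dimension at least $e$.

After a general linear change of $x,y$ over $\CC$, the functions
\begin{equation}\label{uv}
u=x-x_i,\qquad v=\frac{y-y_i}{x-x_i}
\end{equation}
are coordinates on $X$ at every point of $f(C)\cap E_i$. At points outside the $E_i$, we use \'etale coordinates $u,v$ on $Y$ that are defined over $\CC$.

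Extend $D$ to a derivation $\tD$ of $\KK(C)$. Then
\[ \tD f:=(\tD x)\,\partial_x+(\tD y)\,\partial_y \]
is a rational section of $\cF$. Its image $s_D$ in $N$ does not depend on the extension. Outside the $E_i$, the chain rule gives $\tD f=(\tD u)\partial_u+(\tD v)\partial_v$. Near $E_i$ it gives
\begin{equation}\label{pole}
\tD f=\frac{Dy_i-v\,Dx_i}{u}\,\partial_v+(\tD u)\,\partial_u+(\tD v)\,\partial_v.
\end{equation}
At a given point of $C$, we may choose $\tD$ so that it kills a uniformizer $t$. It then acts on expansions in $\KK((t))$ coefficient by coefficient. Hence $s_D$ is a section of $N(\sum G_i)$, where the sum is over the $i$ with $Dp_i\neq0$.

\begin{lmm}\label{inj}
The map $D\mapsto s_D$ is injective on vertical derivations. For each $i$, the section $s_D$ is nonzero for at least one of $D=\partial/\partial x_i$ and $D=\partial/\partial y_i$.
\end{lmm}

\begin{proof}
Let $\Phi(x,y)$ be the equation of the plane image of $C$, scaled to have one coefficient equal to $1$. Let $\Phi^D$ be obtained by applying $D$ to the coefficients. If $s_D=0$, applying $\tD$ to $\Phi(x,y)=0$ shows that $\Phi^D$ vanishes on $C$. Thus $\Phi^D=0$.

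The field $\KK$ is algebraic over the field generated by the $x_i,y_i$ and the coefficients of $\Phi$. This proves the first assertion. If both $\partial/\partial x_i$ and $\partial/\partial y_i$ killed $\Phi$, then by applying them repeatedly to $\Phi(x_i,y_i)=0$ we would get $\Phi=0$.
\end{proof}

\begin{lmm}\label{local}
Let $P\in f(C)$. Let $D$ be a derivation, with $Dp_i=0$ if $P\in E_i$.
\begin{itemize}\itemsep=0pt
\item[{\rm(a)}] The restriction of $s_D$ to the scheme $f^{-1}(P)$ lies in the image of the natural map $T_PX\to H^0(N|_{f^{-1}(P)})$.
\item[{\rm(b)}] Suppose that $P$ lies on $\sL$ or on $E_i$. Choose coordinates as above, and name them $(b,h)$ so that this curve is $h=0$. Let $Z_P$ be the part of $\operatorname{div}(h\circ f)$ lying over $P$. Then $s_D|_{Z_P}$ is a constant multiple of the class of $\partial_b$.
\end{itemize}
\end{lmm}

\begin{proof}
Let $q\in f^{-1}(P)$ have multiplicity $r$ in $R$, and let $\tD$ kill a uniformizer $t$ at $q$. For each coordinate $b$ we have $b=b(P)+O(t^{r+1})$, so $\tD b=D(b(P))+O(t^{r+1})$. This proves (a).

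In (b), the function $\tD h$ vanishes at $q$ to order at least $\operatorname{ord}_qh$. The class of $\partial_b$ in $N$ vanishes to order $\operatorname{ord}_qh-1-r$. Hence $s_D\equiv D(b(P))\,\partial_b$ on $Z_P$.
\end{proof}

\section{The collision lemma}

This section contains three elementary lemmas. In the first two, all fields are algebraically closed subfields of $\KK$, and $\FF\FF'$ denotes the algebraic closure of a compositum.

\begin{lmm}[collision lemma]\label{collision}
Let $C$ be defined over $\FF$, and let $\FF'$ and $\FF''$ be algebraically independent extensions of $\FF$. Suppose we are given
\begin{itemize}\itemsep=0pt
\item points $q_1,\dots,q_r\in C(\FF')$, with $r\geq2$, such that $(q_1,q_b)$ has transcendence degree $2$ over $\FF$ for every $b\geq2$,
\item matrices $M_1,\dots,M_r\in \mathrm{GL}_2(\FF')$,
\item a pair of functions $\varepsilon\in\FF''(C)^2$ with a pole at a point $q\in C(\FF'')\setminus C(\FF)$.
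\end{itemize}
Then $\sum_b M_b\,\varepsilon(q_b)\neq0$.
\end{lmm}

\begin{proof}
The $q_b$ are transcendental over $\FF''$, so the sum is defined. Both $q_1$ and $q$ are generic points of $C$ over $\FF$. Hence there is an $\FF$-embedding $\iota$ of $\FF(q_1)$ in $\FF''$ with $\iota(q_1)=q$. Extend it to an embedding of $\FF'$ in a large extension of $\FF''$, by sending a transcendence basis of $\FF'$ over $\FF(q_1)$ to independent variables over $\FF''$. Then $\iota(q_b)$ is transcendental over $\FF''$ for $b\geq2$.

Since $\FF$ is algebraically closed, $\FF'\otimes_\FF\FF''$ is a subring of $\KK$. Let $\mathcal O$ be its localization at the kernel of $\iota\otimes\mathrm{id}$. If $h\in\FF''(C)$ is regular at $\iota(q_b)$, then $h(q_b)$ lies in $\mathcal O$ and has residue $h(\iota(q_b))$. Thus $\varepsilon(q_b)\in\mathcal O^2$ for $b\geq2$. The entries of $M_b^{\pm1}$ also lie in $\mathcal O$. If the sum were zero, we would get $\varepsilon(q_1)\in\mathcal O^2$. But one component $h$ of $\varepsilon$ has a pole at $q$, so $1/h(q_1)$ lies in the maximal ideal of $\mathcal O$. This is a contradiction.
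\end{proof}

The next lemma supplies the independence. It is a version for transcendence degree of a familiar conditioning argument for entropy; compare \cite{RT}.

\begin{lmm}\label{indep}
Let $\FF_i$, $i\in I$, be finitely many extensions of $\FF_0$, each of transcendence degree at most $b$. There is an extension $\FF$ of $\FF_0$, of transcendence degree at most $2b^2$, such that $\FF\FF_i$ and $\FF\FF_j$ are algebraically independent over $\FF$ for at least half of the pairs $(i,j)\in I^2$.
\end{lmm}

\begin{proof}
Start with $\FF=\FF_0$. If more than half of the pairs are dependent, some $j$ forms a dependent pair with more than half of the $i$. Replace $\FF$ by $\FF\FF_j$. This lowers the average transcendence degree of $\FF\FF_i$ over $\FF$ by more than $1/2$. So the process stops after at most $2b$ steps.
\end{proof}

\begin{lmm}\label{bezout}
Consider a nonempty collection of divisors on $C\times C$, each cut out by a nonzero section of a bundle $L\boxtimes L$ with $\deg L\leq\Delta$. Their common intersection has at most $2\Delta^2$ isolated points.
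\end{lmm}

\begin{proof}
Fix one of the divisors. An isolated point lies on a component $\Gamma$ of it that is not contained in some other divisor of the collection. If the projections of $\Gamma$ have degrees $h_1$ and $h_2$, that divisor meets $\Gamma$ in at most $\Delta(h_1+h_2)$ points. The sum of $h_1+h_2$ over all components is at most $2\Delta$.
\end{proof}

\section{Transversality for curves with many multiple points}\label{trans}

Let $Z$ be an effective divisor on $C$. Let $\Lambda_Z\subset H^0(N|_Z)$ be the space of restrictions $s_D|_Z$, where $D$ runs over the derivations such that $Dp_i=0$ whenever $G_i$ meets $Z$.

\begin{thm}\label{key}
If $\deg Z\leq2k+3$, then the connecting homomorphism maps $\Lambda_Z$ onto $H^1(N(-Z))$, provided $d\geq a+c\,m^3B^4$.
\end{thm}

The proof occupies the rest of this section. We assume that the statement fails, and we obtain a contradiction when $c$ is large. The constants implied by $O(\cdot)$ are absolute and do not depend on $c$.

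\subsection{The obstruction and its derivative}

By Serre duality, there is a nonzero section $\theta$ of
\[ \omega_C\otimes N^{-1}(Z)=f^*K_X(R+Z) \]
such that $\sum_{q\in Z}\operatorname{Res}_q(\theta s)=0$ for all $s\in\Lambda_Z$. Thus $\deg N\leq2g+2k+1$. By Lemma~\ref{inj}, $e\leq h^0(N)=O(B)$. So $-K_X\cdot\beta\leq O(B)$, and
\begin{equation}\label{big}
\sum m_i=3d-a+K_X\cdot\beta\ \geq\ 2d+c\,m^3B^4-O(B).
\end{equation}
In particular $n\geq1$. Fix a nonzero section $s_0=s_D$ of $N(G_1)$, with $D$ equal to $\partial/\partial x_1$ or $\partial/\partial y_1$. It shows that $\deg N\geq-m$. By \eqref{degN}, the numbers $|\deg N|$, $|K_X\cdot\beta|$ and $\deg R$ are all $O(B)$. Let $T_0$ be the reduced divisor formed by the points of $R+Z$ and the zeros of $\theta$. Its degree is $O(B)$.

Let $\widehat X$ be the complement of the zero section in $K_X$. Writing its points as $\lambda\,du\wedge dv$ gives local coordinates $(u,v,\lambda)$. The vector fields on $\widehat X$ that are invariant under scaling form a bundle $\mathcal T$ of rank three on $X$, with local frame $\partial_u,\partial_v,\lambda\partial_\lambda$. It is an extension of $T_X$ by $\mathcal O_X$.

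The pair $\hat f=(f,\theta)$ is a rational map from $C$ to $\widehat X$. Since $d\log\lambda$ has simple poles, the differential of $\hat f$ is a map $T_C(-T_0)\to f^*\mathcal T$. Let $\mathcal S$ be the saturation of its image, and put
\[ \cE:=f^*\mathcal T/\mathcal S. \]
We have $T_C(-T_0)\subset\mathcal S\subset T_C(R)$. So $\cE$ is a bundle of rank two with $|\deg\cE|=O(B)$, and it surjects onto $N$.

Put $D_j:=\partial/\partial y_j$. Define $\tD_j\hat f$ in the same way as $\tD_jf$, and let $\varepsilon_j$ be its class in $\cE$. This class is independent of the extension $\tD_j$. In coordinates,
\[ \tD_j\hat f=(\tD_ju)\,\partial_u+(\tD_jv)\,\partial_v+(\tD_j\log\lambda)\,\lambda\partial_\lambda, \]
with the additional term $u^{-1}\partial_v$ near $E_j$. If $\tD_j$ kills a uniformizer at a point, then $\tD_j\log\lambda$ is regular there, even at a zero or pole of $\lambda$. Hence $\varepsilon_j\in H^0(\cE(G_j))$, and it maps to $s_{D_j}$.

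Both $\cE$ and $\cF$ are extensions of line bundles whose degrees are $O(B)$ in absolute value. So their duals become globally generated after twisting by an effective divisor of degree $O(B)$. Choosing two general sections, we fix for each of $\cE^\vee$ and $\cF^\vee$ a rational frame that has $O(B)$ poles and is a basis outside $O(B)$ points. In this way $\varepsilon_j$ becomes a pair of rational functions of degree $O(B)$.

Let $T\subset C$ consist of $T_0$, the points of $G_1$, the zeros of $s_0$, and the points where the frame of $\cE^\vee$ is not a basis. Let $J_0$ be the set of $i$ such that $G_i$ misses $T$. All but $O(B)$ indices lie in $J_0$.

For $i\in J_0$ the divisor $G_i$ is reduced. Indeed, if $f$ were tangent to $E_i$ at $q$, Lemma~\ref{local}(b) would give $s_0(q)=0$. So $u$ is a uniformizer at each point of $G_i$. By \eqref{pole}, the section $s_{D_i}$ has a simple pole at each of these points, and $\varepsilon_i$ has a pole there as well.

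\begin{lmm}\label{second}
Let $i\in J_0$. Then $m_i\geq2$, and there are matrices $M_q\in\mathrm{GL}_2(\KK)$, $q\in G_i$, such that
\begin{equation}\label{relation}
\sum_{q\in G_i}M_q\,\varepsilon_j(q)=0\qquad\text{for all } j\neq i.
\end{equation}
\end{lmm}

\begin{proof}
Let $D$ be $\partial/\partial x_i$ or $\partial/\partial y_i$. The differential $\theta s_D=\theta(df,\tD f)$ has poles only on $G_i$ and $Z$, and its residues on $Z$ add up to zero. By \eqref{pole}, its residue at $q\in G_i$ is $\lambda(q)(Dy_i-v(q)Dx_i)$. The residue theorem gives
\begin{equation}\label{residue}
\sum_{q\in G_i}\lambda(q)\,\bigl(1,\,v(q)\bigr)=0.
\end{equation}
Since $\lambda(q)\neq0$, we have $m_i\geq2$.

Now apply $D_j$ to \eqref{residue}, and compute with the extension $\tD_j$ that kills $u$. The vectors $\partial_v$ and $\lambda\partial_\lambda$ form a basis of $\cE_q$, and
\[ \varepsilon_j(q)=\xi\,\partial_v+\eta\,\lambda\partial_\lambda,\qquad \xi=D_j(v(q)),\quad \eta=\frac{D_j(\lambda(q))}{\lambda(q)}. \]
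The derivative of the term at $q$ in \eqref{residue} is $\lambda(q)\,(\eta,\ \xi+v(q)\eta)$. This is an invertible linear function of $\varepsilon_j(q)$, and it does not depend on $j$.
\end{proof}

We want to contradict \eqref{relation} by the collision lemma. For this we must show that, for most $i$, the points of $G_i$ move independently in pairs.

\subsection{Most of the multiple points are ordinary}

Call $i\in J_0$ \emph{ordinary} if $f$ is injective on $G_i$, that is, if the slopes $v(q)$ are distinct.

\begin{lmm}\label{ordinary}
All but $O(B^2)$ indices are ordinary.
\end{lmm}

\begin{proof}
For $j\in J_0$, the function $\phi_j:=s_{D_j}/s_0$ has degree $O(B)$. It has a simple pole at each point of $G_j$, and its other poles lie in $T$. We claim that the $\phi_j$ generate $\KK(C)$.

If not, they factor through a map $\psi\colon C\to C'$ of degree at least two. A fibre of $\psi$ that meets $G_j$ is contained in $G_j\cup T$. At most $O(B)$ fibres meet $T$. So, for all but $O(B)$ indices $j$, the divisor $G_j$ is a union of fibres. These fibres are unramified, since the poles are simple. Let $G$ be the sum of these $G_j$.

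Let $\Gamma$ be the normalization of a component of $C\times_{C'}C$ other than the diagonal. Its projections $\pi_1,\pi_2$ have the same degree $h$. Let $\tau\colon C\to\PP^1$ be the map of degree $d$ given by a general projection of the plane. Since $f$ is birational, $\tau\pi_1\neq\tau\pi_2$, so these two maps agree at no more than $2dh$ points. They agree at the $h\deg G$ points of $\pi_1^{-1}(G)$. Thus $\sum m_i\leq2d+O(mB)$, which contradicts \eqref{big}. This proves the claim.

It follows that the divisors $\{\phi_j(q)=\phi_j(q')\}$ on $C\times C$ have only finitely many common points off the diagonal. By Lemma~\ref{bezout}, there are $O(B^2)$ of them. Now let $i\in J_0$, and let $q\neq q'$ be points of $G_i$ with $f(q)=f(q')$. By Lemma~\ref{local}(b), $\phi_j(q)=\phi_j(q')$ for $j\neq i$. For $j=i$ both values are $\infty$. So $(q,q')$ is one of these common points.
\end{proof}

\subsection{Separating two branches}

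Choose an algebraically closed field $\FF_0\subset\KK$, of transcendence degree at most $3g$ over $\CC$, and a model of $C$ over it. For an ordinary index $i$, choose an algebraically closed extension $\FF_i$ of $\FF_0$ over which the points $q\in G_i$, the matrices $M_q$ and the pair $\varepsilon_i$ are defined. A nonzero function is determined by its divisor and one scalar. So we can take $\FF_i$ of transcendence degree at most $b=O(B)$ over $\FF_0$, with $b\geq B$ independent of $i$. Put
\[ \rho:=3g+2b^2=O(B^2),\qquad \Delta:=|\deg\cF|+8m(\rho+1)=O(mB^2). \]

By \eqref{big} and Lemma~\ref{ordinary}, we can choose a set $I$ of $16\Delta^2$ ordinary indices. Let $J$ be the set of the remaining ordinary indices. Apply Lemma~\ref{indep} to the $\FF_i$ with $i\in I$. We get a field $\FF$ of transcendence degree at most $\rho$ over $\CC$.

Let $W$ be the space of $\KK$-linear combinations of the $\partial/\partial x_j$ and $\partial/\partial y_j$, $j\in J$, that vanish on $\FF$. It has codimension at most $\rho$ in $\bigoplus_{j\in J}\KK^2$. This has two consequences.
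\begin{itemize}\itemsep=0pt
\item[(i)] $W$ is spanned by \emph{short} derivations, meaning those with $Dp_j\neq0$ for at most $\rho+1$ indices $j$.
\item[(ii)] All but at most $2\rho$ indices $j\in J$ are \emph{free}, meaning that for every $j'\neq j$ and every $w\in\KK^2$ there is $D\in W$ with $Dp_j=w$ and $Dp_{j'}=0$.
\end{itemize}
To see (ii), consider the linear forms that vanish on $W$ and involve at most two indices. Their span has a basis of at most $\rho$ such forms. An index that does not occur in this basis is free.

For $D\in W$, we now always use the extension $\tD$ that kills $\FF(C)$. It preserves all the local rings of $C$, and it is linear in $D$. So the poles of $\tD f$ are exactly those of the first term of \eqref{pole}. In particular, $\tD f$ is regular on $U:=C\setminus\bigcup_{j\in J}G_j$. On $C\times C$, consider the rational sections
\[ \sigma_D:=(\pi_1^*\tD f,\ \pi_2^*\tD f)\qquad\text{of}\qquad \pi_1^*\cF\oplus\pi_2^*\cF. \]

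\begin{lmm}\label{nocurve}
Let $\Gamma$ be the normalization of an irreducible curve in $C\times C$ that meets $U\times U$ and is not the diagonal. Suppose that its projections have degrees $1\leq h_1\leq\Delta$ and $0\leq h_2\leq\Delta$. If a rational section $(A,A')$ of $\pi_1^*\cF^\vee\oplus\pi_2^*\cF^\vee$ on $\Gamma$ annihilates $\sigma_D$ for all $D\in W$, then $A=0$.
\end{lmm}

\begin{proof}
Suppose that $A\neq0$. Over $\KK(\Gamma)$, the span of the $\sigma_D$ has a basis given by at most three short derivations. Write these in the chosen frame; if $h_2=0$, use a basis of the fibre for the second summand. The entries are functions on $\Gamma$ of degree $O(\Delta^2)$. By Cramer's rule, the annihilator has a basis whose entries are, up to sign, minors of this matrix or zero. One of these basis vectors has $A\neq0$. It has $O(\Delta^2)$ poles, so it spans a line subbundle $\mathcal A$ with
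\begin{equation}\label{lower}
\deg\mathcal A\geq-O(\Delta^2).
\end{equation}

Let $G^+$ be the set of points $q\in G_j$, with $j\in J$ free, such that $(q,q)$ is not in the image of $\Gamma$. Some function $\tau$ on $C$ of degree at most $2g+1$ satisfies $\tau\pi_1\neq\tau\pi_2$. So the last condition removes at most $2(2g+1)\Delta$ points. Taking into account $I$ and the indices that are not ordinary or not free, we get
\begin{equation}\label{Gplus}
\deg G^+\geq\sum m_i-O(m^3B^4).
\end{equation}

Consider a point of $\Gamma$ over $(q,q')$, with $q\in G^+\cap G_j$. We claim that there is $D\in W$ such that $\tD f$ has a pole at $q$ and is regular at $q'$. If $q'\notin G_j$, this follows from (ii). If $q'\in G_j$, then $q'\neq q$, and we take $Dp_j=(1,v(q'))$. The polar term in \eqref{pole} is then $(v(q')-v)u^{-1}\partial_v$. It is regular at $q'$, and it has a pole at $q$ because $j$ is ordinary.

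Let $(A,A')$ now be a generator of $\mathcal A$ at this point, and write $A=\alpha\,du+\alpha'dv$. Since it annihilates $\sigma_D$, the function $\alpha'$ is divisible by $u$. Under $\cF^\vee=\cF\otimes f^*K_X$, the covector $A$ corresponds to $\alpha'\partial_u-\alpha\,\partial_v$. The image of this vector in $T_{\PP^2}$ is
\[ \alpha'(\partial_x+v\,\partial_y)-\alpha u\,\partial_y, \]
which is divisible by $u$. We therefore obtain a nonzero map
\[ \mathcal A\longrightarrow\pi_1^*\bigl(f^*T_{\PP^2}\otimes f^*K_X(-G^+)\bigr). \]
The bundle $T_{\PP^2}(-1)$ is globally generated. So a line subsheaf of $\pi_1^*f^*T_{\PP^2}$ has degree at most $2dh_1$, and hence
\[ \deg\mathcal A\leq h_1\bigl(2d+K_X\cdot\beta-\deg G^+\bigr). \]
With \eqref{lower} and \eqref{Gplus}, this gives $\sum m_i\leq2d+O(m^3B^4)$. This contradicts \eqref{big}.
\end{proof}

Call $i\in I$ \emph{good} if every pair of distinct points of $G_i$ has transcendence degree $2$ over $\FF$.

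\begin{lmm}\label{good}
At least three quarters of the indices in $I$ are good.
\end{lmm}

\begin{proof}
Apply Lemma~\ref{nocurve} to $C\times\{q_0\}$ with $q_0\in U$. Taking $A'=0$ shows that the $\tD f$ span $\cF$ at a general point. Taking $q_0$ to be such a point then shows that the $\sigma_D$ have rank four at a general point of $C\times C$.

Consider the nonzero determinants of four sections $\sigma_D$, with all four derivations short. Each is a section of $L\boxtimes L$, where $L=(\det\cF)(2\sum G_j)$ and the sum has at most $4(\rho+1)$ terms. So $\deg L\leq\Delta$. Let $\Sigma$ be their common zero locus. By (i), on $U\times U$ it is the locus where the $\sigma_D$ have rank less than four.

By Lemma~\ref{nocurve} and symmetry, a curve in $\Sigma$ that meets $U\times U$ is the diagonal or a fibre of a projection. There are at most $2\Delta$ such fibres. By Lemma~\ref{bezout}, there are at most $2\Delta^2$ isolated points. So, with at most $4\Delta^2$ exceptions, an index $i\in I$ has the property that
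\[ W\longrightarrow\cF_q\oplus\cF_{q'},\qquad D\longmapsto\sigma_D(q,q'), \]
is surjective for all $q\neq q'$ in $G_i$.

Such an index is good. Choose $\tau\in\FF(C)$ that is regular and \'etale at $q$ and $q'$. Applying $D\in W$ to $u(q)=0$ gives
\[ (\tD u)(q)+\frac{du}{d\tau}(q)\,D(\tau(q))=0, \]
and similarly for $q'$. Hence the pair $\bigl(D(\tau(q)),D(\tau(q'))\bigr)$ takes all values in $\KK^2$. Since $W$ kills $\FF$, the elements $\tau(q)$ and $\tau(q')$ are algebraically independent over $\FF$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{key}]
At least $9/16$ of the pairs in $I^2$ consist of good indices. So, by the choice of $\FF$, there are good indices $i,j$ such that $\FF'=\FF\FF_i$ and $\FF''=\FF\FF_j$ are algebraically independent over $\FF$. Both fields are transcendental over $\FF$, so $i\neq j$. The pair $\varepsilon_j$ has a pole at each point of $G_j$, and these points are not defined over $\FF$. The collision lemma now contradicts \eqref{relation}.
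\end{proof}

\section{Counting curves with cusps and tangencies}\label{counting}

\subsection{The general member}

\begin{proof}[Proof of Main Result~\ref{mr2}]
Let $\deg Z\leq2k+3$. By Theorem~\ref{key},
\begin{equation}\label{count}
\dim\{s\in H^0(N): s|_Z\in\Lambda_Z\}=\chi(N)-\operatorname{codim}\Lambda_Z.
\end{equation}
This space contains $s_D$ for every vertical $D$, so its dimension is at least $e$. By \eqref{degN},
\begin{equation}\label{ineq}
\deg R+\operatorname{codim}\Lambda_Z\leq k+\kappa.
\end{equation}
If $Z\leq f^*(\sL+\sum E_i)$, then Lemma~\ref{local}(b) gives
\begin{equation}\label{codim}
\operatorname{codim}\Lambda_Z\geq\deg Z-\#f(Z).
\end{equation}

Take first $Z_0:=\sum(k_l+1)z_l$. Then $\operatorname{codim}\Lambda_{Z_0}\geq k$ and $\deg R\geq\kappa$, so both are equalities. Thus $R=\sum w_\nu$, the points $f(z_l)$ are distinct, and \eqref{ineq} says that $\operatorname{codim}\Lambda_Z\leq k$ for every admissible $Z$.

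Next apply \eqref{codim} to divisors $Z_0+q$ with $f(q)=f(z_l)$, and to divisors $Z_0+q+q'$ with $f(q)=f(q')$. None of them can be contained in $f^*(\sL+\sum E_i)$. This is the second condition of regularity.

Now let $P$ be a singular point of $f(C)$. It lies outside $\sL$ and the $E_i$. If its multiplicity is at least three, add to $Z_0$ a subdivisor of $f^{-1}(P)$ of degree three. By Lemma~\ref{local}(a), this raises the codimension above $k$. So $P$ is a double point. For the same reason, $T_PX\to H^0(N|_{f^{-1}(P)})$ is bijective. For two branches, this means that they are transverse. For one branch with $f'=t\varphi$, it means that $\varphi(0)$ and $\varphi'(0)$ are independent. So $P$ is a node or an ordinary cusp.

Finally, $\Lambda_{Z_0}$ has dimension $\ell$. By Lemma~\ref{local}(b), it is therefore the space of jets that vanish on $\sum k_lz_l$. Then \eqref{count} gives $h^0\bigl(N(-\sum k_lz_l)\bigr)=e$. By Lemma~\ref{tangent}, the scheme $\sV$ is smooth of dimension $e$ at our member.
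\end{proof}

\subsection{Existence}\label{existence}

We construct one reducible curve for special points and deform it. Attaching copies of $(-2)$-curves for this purpose is an idea of Abramovich and Bertram \cite{AB}; see also \cite{Va}.

\begin{proof}[Proof of Main Result~\ref{mr1}]
By Main Result~\ref{mr2}, it remains to show that $\sV\neq\varnothing$ when $Y=\PP^2$ and $e\geq0$. After adding points of multiplicity one, we may assume that $e=0$. Divide the indices into triples of equal multiplicity and a remainder $I_0$, which contains each multiplicity at most twice. Put $\mu:=\sum_{i\in I_0}m_i\leq m(m+1)$.

Take a smooth curve $C_0$ of genus $g$. At distinct points of $C_0$, prescribe jets of a map to the plane giving $\kappa$ ordinary cusps, smooth branches with contact exactly $k_l+1$ with $\sL$, and $m_i$ transverse smooth branches through a general point $p_i$ for each $i\in I_0$. These jets live on a divisor $Z$ of degree $O(m^2+B)$. Choose a line bundle $L$ of degree $d_0=O(m^2+B)$ such that $L(-Z)$ is nonspecial and very ample. Three general sections with the prescribed jets define a map $f_0\colon C_0\to\PP^2$. A dimension count shows that it is birational onto its image, with no further ramification and no further branches through these $p_i$.

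Since $e=0$, we can define an integer $\nu$ by
\[ 3\nu=3d_0+g-1-k-\kappa-\mu=3(d_0-d)+\sum_{i\notin I_0}m_i. \]
We take $d_0$ large enough that $\nu\geq g$ and $d_0\geq m+3$. As $\nu=O(m^2+B)$, there are at least $\nu$ triples of indices. Place each triple of points on its own general line. For the first $\nu$ triples, use three of the intersection points of the line with $f_0(C_0)$. For the other triples, use general points of the line. Let $X_0$ be the blow-up of the plane at all $n$ points, and let $N_0$ be the bundle $N(-\sum k_lz_l)$ of the lifted map $C_0\to X_0$. It has degree $g-1$.

We claim that $H^0(N_0)=0$. By uniform position, the collinear triples on $C_0$ form an irreducible family. Let $S\subset\operatorname{Pic}^3(C_0)$ be the closure of its image. Since $d_0\geq4$, the set $S-S$ contains $C_0-C_0$, so it generates the Jacobian. Hence the dimension of $S+\dots+S$ increases with each summand until it reaches $g$. As $\nu\geq g$, the bundle $N_0$ is general of degree $g-1$. This proves the claim.

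The strict transforms of the lines are $(-2)$-curves. For a triple of multiplicity $m'$, attach to $C_0$ copies of its line, at distinct intersection points in $X_0$. Use $m'-1$ copies for the first $\nu$ triples and $m'$ copies for the others. The result is a stable map of genus $g$ and class $\beta$, and it is an immersion near the nodes.

On each component, the normal bundle of this map is the normal bundle of the component twisted by the nodes. So it has degree $-1$ on each attached line. A section therefore vanishes on these lines, and on $C_0$ it is a section of the untwisted normal bundle. The proof of Lemma~\ref{tangent} now shows that the first-order deformations in $X_0$ preserving the cusps and tangencies embed in $H^0(N_0)=0$.

Thus our stable map is isolated in its fibre over $\mathsf U$. It lies on a component of dimension at least $2n$, which must then dominate $\mathsf U$. For general points no triple is collinear, so all the nodes of the domain are smoothed. The deformed map is birational onto its image, because $f_0(C_0)$ has multiplicity one in the limit cycle. Hence $\sV\neq\varnothing$.
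\end{proof}

\section{Counting rational curves}

We use two facts from \cite[Sections~3 and~4.2]{GP}.
\begin{itemize}\itemsep=0pt
\item If $|\alpha|<3d-1$, then $N_{d,\alpha}=N_{d,(\alpha,1)}$.
\item If $|\alpha|=3d-1$ and all the blown-up points are general, then $\overline M_{0,0}(X,\beta)$ is a finite scheme of length $N_{d,\alpha}$. Its points are maps from $\PP^1$ that are birational onto their images.
\end{itemize}

\begin{proof}[Proof of Main Result~\ref{mr3}]
By the first fact, we may assume that $|\alpha|=3d-1$. Let $Y$ be the blow-up of the plane at the first $s$ points, and let $\sL$ be the union of its exceptional curves. Take $g=k=\kappa=0$, so that $B=m$ and $e=0$. By the second fact, $\sV$ is a finite scheme of length $N_{d,\alpha}$. By Main Result~\ref{mr2}, all of its members are regular. So $\sV$ is reduced, and each curve is nodal and transverse to all the exceptional curves.
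\end{proof}

\section{Low degree checks}

\subsection{Some bound on the degree is necessary}

Take $Y=\PP^2$, $g=1$, $d=3m$, and nine points of multiplicity $m\geq2$. Then $e=0$. The only member of the linear system is $m$ times the cubic through the points, so $\sV$ is empty. Thus the bound in Main Result~\ref{mr1} must grow with $m$.

Points in special position can also create dependent conditions. Take $g=0$ and $d=3$. If $Y$ is the blow-up at nine smooth points of a nodal cubic, then $e=-1$ and $\sV$ is nonempty. If $Y$ is the blow-up at eight general points of a cuspidal cubic, then $e=0$ and $\sV$ has an isolated member that is not regular. In both cases $d<a$.

\subsection{Comparison with G\"ottsche--Pandharipande}

For a simple point or a node, relation \eqref{residue} forces $\lambda$ to vanish on $G_i$. This agrees with the special role of the multiplicities $1$ and $2$ in \cite[Theorem~4.1]{GP}.

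That theorem does not apply to the classes with $n$ points of multiplicity $m\geq4$ and $3d-1=nm$. For every $m\geq4$ prime to $3$ there are infinitely many such classes. Main Results~\ref{mr1} and~\ref{mr3} show that, for all but finitely many of them, the invariant is positive and equals the number of curves. On the other hand, small rigid classes such as $d=11$, $\alpha=(5,3^9)$ are not covered by our results.

\end{document}
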